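\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bt}{\mathbf t}
\newcommand{\Dt}{\mathcal D_{\mathbf t}}
\newcommand{\Ot}{\Omega_{\mathbf t}}
\newcommand{\z}{\zeta}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

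\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A sharp von Neumann type inequality]{A sharp von Neumann type inequality for unbounded operators on the Siegel upper half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020:} 47A13, 47A60, 47B44, 46E22.}

\begin{document}

\begin{abstract}
Arcozzi, Chalmoukis, Monguzzi, Peloso and Salvatori proved a von Neumann type inequality for polynomials in the operators $e^{it_jA_{d+1}}A_j$, where $(A_1,\dots,A_{d+1})$ is Siegel--dissipative and $A_1,\dots,A_d$ are bounded. We allow all $d+1$ operators to be unbounded, and we replace the polynomials by arbitrary matrices of multipliers of the Drury--Arveson space that are continuous on the closed Siegel half-space. A converse shows that the resulting class of operators is the largest possible. We also compute the right-hand side of the original inequality: it is the multiplier norm of an explicit complete Pick space in $d$ variables, whose kernel comes from the tree function. This gives a bound by $N^{(2d-1)/4}$ times the supremum norm for polynomials of degree $N$, and the exponent is sharp.
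\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge1$ and let $DA(\bbB^{d+1})$ be the Drury--Arveson space on the unit ball of $\bbC^{d+1}$, that is, the Hilbert space with reproducing kernel $(1-\omega\cdot\ov{\omega'})^{-1}$. We write $\cM(\cdot)$ for multiplier algebras. The place of this space in operator theory comes from the following extension of von Neumann's inequality.

\begin{theorem}[Drury \cite{Drury}]
Let $T=(T_1,\dots,T_{d+1})$ be commuting operators on a Hilbert space $\cH$ such that
\begin{equation}\label{column}
\sum_{j=1}^{d+1}\|T_jv\|^2\le\|v\|^2,\qquad v\in\cH.
\end{equation}
Then $\|p(T)\|\le\|p\|_{\cM(DA(\bbB^{d+1}))}$ for every polynomial $p$.
\end{theorem}

The Cayley transform
$$
\cC(\omega)=\Big(\frac{2\omega_1}{1-\omega_{d+1}},\dots,\frac{2\omega_d}{1-\omega_{d+1}},\,i\frac{1+\omega_{d+1}}{1-\omega_{d+1}}\Big)
$$
maps the ball onto the Siegel upper half-space
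$$
\cU=\big\{\xi=(\z,\z_{d+1})\in\bbC^d\times\bbC:\ \Im\z_{d+1}>\tfrac14|\z|^2\big\}.
$$
The Drury--Arveson space $DA$ on $\cU$ (see \cite{AMPS,ACMPS}) has reproducing kernel
\begin{equation*}
K(\xi,\xi')=\Big(-i\big(\z_{d+1}-\ov{\z'_{d+1}}\big)-\tfrac12\,\z\cdot\ov{\z'}\Big)^{-1},
\end{equation*}
up to a constant factor that does not affect multiplier norms. The coordinates are not multipliers of $DA$. Their role is taken by the functions
$$
m_{\gamma,t}(\xi)=\z^\gamma e^{it\z_{d+1}},\qquad \gamma\in\bbN_0^d,\ t>0.
$$
Throughout the paper we fix $\bt=(t_1,\dots,t_d)\in(0,\infty)^d$ and set $m=(m_1,\dots,m_d)$, where $m_j(\xi)=\z_je^{it_j\z_{d+1}}$. Our $t_j$ is the $-\tau_j$ of \cite{ACMPS}.

A \emph{Siegel--dissipative vector} in the sense of \cite{ACMPS} consists of commuting bounded operators $A_1,\dots,A_d$ and an operator $A_{d+1}$ such that $iA_{d+1}$ generates a $C_0$ semigroup of contractions. Each $A_j$ strongly commutes with $A_{d+1}$, so that $A_jA_{d+1}\subseteq A_{d+1}A_j$, and
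\begin{equation}\label{siegel}
\Im\langle A_{d+1}v,v\rangle\ge\frac14\sum_{j=1}^d\|A_jv\|^2,\qquad v\in\Dom(A_{d+1}).
\end{equation}

\begin{theorem}[Arcozzi, Chalmoukis, Monguzzi, Peloso, Salvatori \cite{ACMPS}]\label{thm-old}
Let $(A_1,\dots,A_{d+1})$ be a Siegel--dissipative vector and let $M_j=e^{it_jA_{d+1}}A_j$. Then, for every polynomial $p$ in $d$ variables,
$$
\|p(M_1,\dots,M_d)\|\le\|p\circ m\|_{\cM(DA)}.
$$
\end{theorem}

This theorem has three limitations. The boundedness of $A_1,\dots,A_d$ excludes the basic example, the vector built from the coordinate functions on $DA$. The functions $p\circ m$ depend on only $d$ variables and form a small part of $\cM(DA)$. Finally, it is not apparent how $\|p\circ m\|_{\cM(DA)}$ depends on $p$. The purpose of this paper is to remove all three. We begin with the class of operators.

\begin{definition}\label{def}
We call $A=(A_1,\dots,A_{d+1})$ a \emph{generalized Siegel--dissipative vector} on $\cH$ if:
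\begin{enumerate}
\item[(i)] $iA_{d+1}$ generates a $C_0$ semigroup of contractions, and $A_1,\dots,A_d$ are linear maps from $\Dom(A_{d+1})$ to $\cH$;
\item[(ii)] for $v\in\Dom(A_{d+1}^2)$ and $1\le j,l\le d+1$ we have $A_jv\in\Dom(A_{d+1})$ and $A_lA_jv=A_jA_lv$;
\item[(iii)] inequality \eqref{siegel} holds.
\end{enumerate}
\end{definition}

The operators $A_1,\dots,A_d$ are not assumed to be bounded or closed. Every Siegel--dissipative vector qualifies, after restricting $A_1,\dots,A_d$ to $\Dom(A_{d+1})$. The \emph{Cayley transform} of $A$ is the tuple $T$ given by
\begin{equation}\label{cayley}
Q=(\Id-iA_{d+1})^{-1},\qquad T_j=A_jQ\quad(1\le j\le d),\qquad T_{d+1}=\Id-2Q.
\end{equation}
We will see that $T$ is a commuting tuple satisfying \eqref{column}. For $\phi\in\cM(DA)$ we set
\begin{equation}\label{calculus}
\phi(A)=\lim_{r\nearrow1}(\phi\circ\cC)(rT)
\end{equation}
whenever the limit exists in the weak operator topology.

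Let $\cM_c$ be the algebra of multipliers of $DA$ that extend continuously to the closure of $\cU$ in $\bbC^{d+1}$. No condition is imposed at infinity, and all the $m_{\gamma,t}$ belong to $\cM_c$. A \emph{spherical unitary} is a commuting tuple of normal operators $U_j$ with $\sum U_j^*U_j=\Id$. We say that $A$ has \emph{no boundary part} if there is no nonzero reducing subspace on which $T$ is a spherical unitary. For a matrix $\Phi$ of multipliers, $\Phi(A)$ is defined entrywise and $\Phi^\top$ is the transpose. We can now state the main result.

\begin{theorem}\label{thm-main}
Let $A$ be a generalized Siegel--dissipative vector.
\begin{enumerate}
\item[(i)] The limit \eqref{calculus} exists strongly for all $\phi\in\cM_c$ and defines a unital homomorphism $\cM_c\to\cB(\cH)$. For $t>0$ we have $m_{0,t}(A)=e^{itA_{d+1}}$, and $m_{e_j,t}(A)$ is a bounded extension of $e^{itA_{d+1}}A_j$. For every matrix $\Phi$ with entries in $\cM_c$,
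\begin{equation}\label{main}
\|\Phi(A)\|\le\|\Phi^\top\|_{\cM(DA)}.
\end{equation}
\item[(ii)] If $A$ has no boundary part, in particular if \eqref{siegel} is strict for all $v\ne0$, then \eqref{calculus} defines a homomorphism on all of $\cM(DA)$, and \eqref{main} holds for all matrices of multipliers.
\end{enumerate}
The inequality is sharp. There is a single vector $A$, all of whose entries are unbounded, that gives equality in \eqref{main} for every $\Phi$. Moreover, for each $\Phi$, the right-hand side is the supremum of the left-hand side over Siegel--dissipative vectors on finite-dimensional spaces.
\end{theorem}

Theorem \ref{thm-old} is the case of (i) in which $A_1,\dots,A_d$ are bounded and $\Phi=p\circ m$. The last assertion shows that its right-hand side cannot be lowered. Our second result computes it. The range of $m$ is the Reinhardt domain
$$
\Ot=m(\cU)=\Big\{z\in\bbC^d:\ \frac12\sum_{j=1}^d|z_j|^2e^{t_ju}<u\ \text{ for some }u>0\Big\},
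$$
as one sees by putting $u=2\Im\z_{d+1}$. With the convention $0^0=1$, define
$$
a_\alpha=\frac{(\bt\cdot\alpha)^{|\alpha|}}{2^{|\alpha|}\alpha!},\qquad
\Dt=\Big\{f\in\Hol(\Ot):\ \|f\|_{\Dt}^2=\sum_{\alpha\in\bbN_0^d}\frac{|f_\alpha|^2}{a_\alpha}<\infty\Big\},
$$
where the $f_\alpha$ are the Taylor coefficients of $f$ at the origin.

\begin{theorem}\label{thm-explicit}
There are constants $C,c>0$, depending only on $d$ and $\bt$, with the following properties. Let $A$ be a generalized Siegel--dissipative vector and let $M_j$ be the bounded extension of $e^{it_jA_{d+1}}A_j$. If $N\ge1$ and $p$ is a polynomial of degree at most $N$, then
\begin{equation}\label{explicit}
\|p(M_1,\dots,M_d)\|\le\|p\circ m\|_{\cM(DA)}=\|p\|_{\cM(\Dt)}\le C\,N^{\frac{2d-1}4}\sup_{\Ot}|p|.
\end{equation}
For every $N\ge1$ there are a Siegel--dissipative vector on a finite-dimensional space and a polynomial $p\ne0$ of degree at most $N$ such that
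$$
\|p(M_1,\dots,M_d)\|\ge c\,N^{\frac{2d-1}4}\sup_{\Ot}|p|.
$$
\end{theorem}

If all the $t_j$ are equal to $t$, then $\Ot$ is the ball of radius $\sqrt{2/(et)}$ and the kernel of $\Dt$ is
$$
\sum_{n\ge0}\frac{n^n}{n!}x^n=\Big(1-\sum_{n\ge1}\frac{n^{n-1}}{n!}x^n\Big)^{-1},\qquad x=\tfrac t2\,z\cdot\ov w.
$$
The series on the right is the tree function \cite{CGHJK}. By Stirling's formula, after rescaling to the unit ball, $\Dt$ is then the weighted Dirichlet space with kernel $(1-z\cdot\ov w)^{-1/2}$, with an equivalent norm.

The equality in \eqref{explicit} rests on a factorization of $K$. For $\alpha\ne0$ let
$$
b_\alpha=\frac{(\bt\cdot\alpha)^{|\alpha|-2}}{2^{|\alpha|}\alpha!}\sum_{j=1}^d\alpha_jt_j^2>0.
$$

\begin{theorem}\label{thm-kernel}
The series $k(z,w)=\sum_\alpha a_\alpha z^\alpha\ov w^\alpha$ converges absolutely on $\Ot\times\Ot$, so that it is the reproducing kernel of $\Dt$. Moreover:
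\begin{enumerate}
\item[(i)] $1/k(z,w)=1-\sum_{\alpha\ne0}b_\alpha z^\alpha\ov w^\alpha$; in particular, $k$ is a complete Pick kernel;
\item[(ii)] $K(\xi,\xi')/k(m(\xi),m(\xi'))$ is a positive kernel on $\cU$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-mult}
A holomorphic matrix function $\Phi$ on $\Ot$ is a multiplier of $\Dt$ if and only if $\Phi\circ m$ is a multiplier of $DA$. In that case $\|\Phi\circ m\|_{\cM(DA)}=\|\Phi\|_{\cM(\Dt)}$.
\end{theorem}

Our last theorem, of Lumer--Phillips type, says that Definition \ref{def} is forced by \eqref{main}. Let $\cP$ be the unital algebra generated by the functions $m_{0,t}$ and $m_{e_j,t}$, where $t>0$ and $1\le j\le d$.

\begin{theorem}\label{thm-converse}
Let $\pi:\cP\to\cB(\cH)$ be a unital homomorphism such that $\pi(m_{0,t})\to\Id$ strongly as $t\searrow0$. The following are equivalent:
\begin{enumerate}
\item[(a)] there is a generalized Siegel--dissipative vector $A$ with $\pi(\phi)=\phi(A)$ for all $\phi\in\cP$;
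\item[(b)] $\|\pi(\Phi)\|\le\|\Phi^\top\|_{\cM(DA)}$ for every matrix $\Phi$ with entries in $\cP$;
\item[(c)] $\|\pi(m_{0,t})v\|^2+\frac t2\sum_{j=1}^d\|\pi(m_{e_j,t})v\|^2\le\|v\|^2$ for all $t>0$ and $v\in\cH$.
\end{enumerate}
The vector $A$ in {\rm(a)} is unique.
\end{theorem}

Some comments on earlier work are needed. That the Cayley transform should give Theorem \ref{thm-old} when all the operators are bounded is a suggestion of M.~Hartz, recorded in \cite{ACMPS}. Our proof of Theorem \ref{thm-main} carries it out for unbounded vectors. Its analytic input consists of two known theorems on the ball: the model theorem of M\"uller--Vasilescu and Arveson \cite{MV,Arveson}, and the functional calculus of Clou\^atre--Davidson \cite{CD}, which Bickel, Hartz and McCarthy extended to other spaces \cite{BHM}. These results, like the general model theory of \cite{AEM}, concern bounded operators. Condition \eqref{siegel} with unbounded $A_j$, and without commutativity, is familiar from the theory of quantum dynamical semigroups \cite{Davies}. To the best of our knowledge Theorem \ref{thm-old} had not been extended before, and the connection with $\Dt$ and the exponent $(2d-1)/4$ are new. The classical tools behind these are credited where they are used.

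Section \ref{sec-prelim} collects the known facts we need. Theorem \ref{thm-kernel} is proved in Section \ref{sec-kernel}. In Section \ref{sec-mult} we prove Theorem \ref{thm-mult} and compare multiplier norms with supremum norms. Section \ref{sec-vn} contains the proofs of Theorems \ref{thm-main}, \ref{thm-explicit} and \ref{thm-converse}.

\section{Preliminary facts}\label{sec-prelim}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $d$ and $\bt$.

\subsection{Positive kernels and multipliers}
We refer to \cite{AM} for this material. By a positive kernel we mean a positive semi-definite one. Sums, products and pointwise limits of positive kernels are positive. A positive kernel $D$ satisfies $|D(x,y)|^2\le D(x,x)D(y,y)$. Hence $e^D$ is positive, and so is $(1-D)^{-1}$ if $D<1$ on the diagonal. A matrix function $\Phi$ is a multiplier of norm at most $1$ of the space with kernel $D$ if and only if
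\begin{equation}\label{pick}
\big(\Id-\Phi(x)\Phi(y)^*\big)D(x,y)\quad\text{is a positive kernel.}
\end{equation}
The multiplier norm dominates the supremum norm.

Let $\Psi=\sum_n\Psi_n$ be the homogeneous expansion of a matrix multiplier of $DA(\bbB^{d+1})$, and let $\Psi_{(r)}(\omega)=\Psi(r\omega)$ for $0<r<1$. Averaging over rotations shows that $\Psi_n$ and $\Psi_{(r)}$ have multiplier norm at most that of $\Psi$. Thus $\Psi_{(r)}=\sum r^n\Psi_n$ converges in multiplier norm. By Drury's inequality, $\Psi(rT)=\sum r^n\Psi_n(T)$ converges in norm for every commuting $T$ satisfying \eqref{column}. We write $\widetilde\Psi(\omega)=\ov{\Psi(\ov\omega)}$, with entrywise conjugation. This operation preserves multiplier norms.

\subsection{The Drury--Arveson space on $\cU$}
A computation gives
$$
K(\cC(\omega),\cC(\omega'))=\frac{(1-\omega_{d+1})(1-\ov{\omega'_{d+1}})}{2(1-\omega\cdot\ov{\omega'})}.
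$$
By \eqref{pick}, the map $\Phi\mapsto\Phi\circ\cC$ is a norm-preserving bijection from the matrix multipliers of $DA$ to those of $DA(\bbB^{d+1})$. Also, $\cC$ extends to a homeomorphism of $\ov{\bbB^{d+1}}\setminus\{e_{d+1}\}$ onto $\ov\cU$.

Since $\Re(1/K)>0$, we have $K=\int_0^\infty e^{-s/K}ds$, where
\begin{equation}\label{expK}
e^{-s/K(\xi,\xi')}=\sum_{\gamma\in\bbN_0^d}\frac{(s/2)^{|\gamma|}}{\gamma!}\,m_{\gamma,s}(\xi)\ov{m_{\gamma,s}(\xi')}.
\end{equation}
This is the kernel form of the Paley--Wiener theorem of \cite{ACMPS}: the space $DA$ consists of the functions
\begin{equation}\label{PW}
f(\xi)=\sum_\alpha\z^\alpha\int_0^\infty\varphi_\alpha(s)e^{is\z_{d+1}}ds
\quad\text{with}\quad
\|f\|_{DA}^2=\sum_\alpha\int_0^\infty|\varphi_\alpha(s)|^2\,\alpha!\Big(\frac2s\Big)^{|\alpha|}ds<\infty.
\end{equation}

By \eqref{expK}, the kernel $K(1-e^{-t/K})=\int_0^te^{-s/K}ds$ is positive. It stays positive if $e^{-t/K}$ is replaced by a partial sum of its expansion. Hence, by \eqref{pick},
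\begin{equation}\label{row}
\text{every finite row }\Big(\sqrt{(t/2)^{|\gamma|}/\gamma!}\;m_{\gamma,t}\Big)_\gamma\text{ has multiplier norm at most }1.
\end{equation}
In particular $m_{\gamma,t}\in\cM_c$.

\subsection{Commuting tuples and semigroups}
We denote by $S_\psi$ the operator of multiplication by $\psi$.

\begin{theorem}[\cite{MV,Arveson}]\label{thm-model}
Let $T$ be a commuting tuple on $\cH$ satisfying \eqref{column}. There are Hilbert spaces $\cE$ and $\cK$, a spherical unitary $U$ on $\cK$ and an isometry $V:\cH\to(DA(\bbB^{d+1})\otimes\cE)\oplus\cK$ such that
$$
VT_j=\big((S_{\omega_j}^*\otimes\Id)\oplus U_j\big)V,\qquad 1\le j\le d+1.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.3]{CD}; see also \cite[Theorem 1.1]{BHM}}]\label{thm-CD}
Let $T$ be as in Theorem \ref{thm-model}, and suppose that there is no nonzero reducing subspace on which $T$ is a spherical unitary. Then $p\mapsto p(T_1^*,\dots,T_{d+1}^*)$ extends to a weak-$*$ continuous homomorphism $\cM(DA(\bbB^{d+1}))\to\cB(\cH)$.
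\end{theorem}

On bounded sets of multipliers, weak-$*$ convergence is the same as pointwise convergence in the ball.

By the Lumer--Phillips theorem, a densely defined operator $iB$ generates a $C_0$ semigroup of contractions if and only if $\Im\langle Bv,v\rangle\ge0$ on $\Dom(B)$ and $\Id-iB$ is onto. In that case $(\Id-iB)^{-1}=\int_0^\infty e^{-t}e^{itB}dt$. The semigroup is recovered from its cogenerator $Z=\Id-2(\Id-iB)^{-1}$ as the strong limit
\begin{equation}\label{cogenerator}
e^{itB}=\lim_{r\nearrow1}\exp\big(t(rZ+\Id)(rZ-\Id)^{-1}\big);
\end{equation}
see \cite[Theorem III.8.1]{NF}. We also recall that a contraction and its adjoint have the same fixed vectors.

\section{Proof of Theorem \ref{thm-kernel}}\label{sec-kernel}

The theorem is the combination of the last two lemmas of this section. For $x\in\bbC^d$ and $u\in\bbC$ let
$$
F_x(u)=\sum_{j=1}^dx_je^{t_ju}.
$$
Primes on $F_x$ denote derivatives in $u$. For $z,w\in\bbC^d$ put $x(z,w)=\frac12(z_1\ov w_1,\dots,z_d\ov w_d)$. Thus $z\in\Ot$ exactly when $F_{x(z,z)}(u)<u$ for some $u>0$.

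\begin{lemma}\label{lem-G}
There is a power series $G(x)$, with nonnegative coefficients and $G(0)=0$, that converges absolutely and satisfies $G(x)=F_x(G(x))$ at every point $x=x(z,w)$ with $z,w\in\Ot$. If $x=x(z,z)$ and $u>0$ is such that $F_x(u)<u$, then
\begin{equation}\label{diag}
G(x)<u\qquad\text{and}\qquad F_x'(G(x))<1.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_0=0$ and $G_{n+1}(x)=F_x(G_n(x))$. These entire functions vanish at $0$. By induction, their Taylor coefficients are nonnegative and nondecreasing in $n$.

Let $x=x(z,z)$ and $F_x(u)<u$. Since $F_x$ is nondecreasing on $\bbR$, another induction gives $G_n(x)\le F_x(u)$ for all $n$. Choosing $z$ with no zero coordinate, we see that each coefficient has a finite limit. Let $G$ be the limiting series. By monotone convergence, $G(x)\le F_x(u)<u$ for all $x$ and $u$ as above. Absolute convergence at $x(z,w)$ follows from the Cauchy--Schwarz inequality. By dominated convergence $G_n\to G$ at these points, so $G(x)=F_x(G(x))$ there.

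Finally, for $x=x(z,z)$ the function $F_x$ is convex on $\bbR$, whence
$$
F_x'(G(x))\le\frac{F_x(u)-G(x)}{u-G(x)}<1.\qedhere
$$
\end{proof}

The next computation is the classical Lagrange inversion.

\begin{lemma}\label{lem-coeff}
Let $H(x)=F_x'(G(x))=\sum_jt_jx_je^{t_jG(x)}$. For $z,w\in\Ot$ and $x=x(z,w)$,
$$
H(x)=\sum_{\alpha\ne0}b_\alpha z^\alpha\ov w^\alpha,\qquad
\frac1{1-H(x)}=\sum_\alpha a_\alpha z^\alpha\ov w^\alpha,
$$
and both series converge absolutely.
\end{lemma}

\begin{proof}
The power series of $H$ and of $\sum_nH^n$ have nonnegative coefficients. They converge at the points $x(z,z)$ by \eqref{diag}, and hence absolutely at the points $x(z,w)$. It remains to identify the coefficients, and for this we may take $x$ small.

Then $|F_x(u)|\le\frac12$ for $|u|=1$ and $|G(x)|<1$. By Rouch\'e's theorem, $G(x)$ is the only zero of $u-F_x(u)$ in the unit disc, and it is simple. For $\lambda\ge0$ the residue theorem gives
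$$
R_\lambda(x):=\frac{e^{\lambda G(x)}}{1-H(x)}
=\sum_{n\ge0}\frac1{2\pi i}\int_{|u|=1}\frac{e^{\lambda u}F_x(u)^n}{u^{n+1}}\,du
=\sum_\alpha\frac{(\lambda+\bt\cdot\alpha)^{|\alpha|}}{\alpha!}x^\alpha.
$$
The case $\lambda=0$ is the second formula. For $\lambda>0$ we obtain
$$
e^{\lambda G(x)}=R_\lambda(x)-\sum_jt_jx_jR_{\lambda+t_j}(x)=\sum_\alpha\frac{\lambda(\lambda+\bt\cdot\alpha)^{|\alpha|-1}}{\alpha!}x^\alpha.
$$
Taking $\lambda=t_j$, we find that the coefficient of $x^\alpha$ in $H$ is $\sum_j\alpha_jt_j^2(\bt\cdot\alpha)^{|\alpha|-2}/\alpha!$ for $\alpha\neq0$. This is the first formula.
\end{proof}

The proof of the following lemma is modelled on the Wiener--Hopf factorization for a compound Poisson process with drift, known in queueing theory as the Pollaczek--Khinchine formula; see \cite{Takacs}.

\begin{lemma}\label{lem-factor}
The kernel $K(\xi,\xi')/k(m(\xi),m(\xi'))$ is positive on $\cU$.
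\end{lemma}

\begin{proof}
We regard
$$
u=-i\big(\z_{d+1}-\ov{\z'_{d+1}}\big),\qquad x=x(m(\xi),m(\xi')),\qquad G=G(x),\qquad H=H(x)
$$
as functions of $(\xi,\xi')\in\cU\times\cU$. Since $x_j=\frac12\z_j\ov{\z_j'}e^{-t_ju}$, we have $1/K=u-F_x(u)$. By Lemma \ref{lem-coeff} we must show that $K(1-H)$ is positive.

The kernels $x_j$ and $G$ are positive. So is $e^{su}=e^{-is\z_{d+1}}\ov{e^{-is\z'_{d+1}}}$, for real $s$ of either sign. Therefore
$$
F_x^{(n)}\big((1-s)G+su\big)=\sum_jt_j^nx_j\,e^{(1-s)t_jG}e^{st_ju}
$$
is positive for $0\le s\le1$, and so are
$$
D_1=\int_0^1F_x'\big((1-s)G+su\big)ds,\qquad D_2=\int_0^1(1-s)F_x''\big((1-s)G+su\big)ds.
$$
We have $F_x(u)-F_x(G)=(u-G)D_1$, and integration by parts gives $D_1=H+(u-G)D_2$. As $F_x(G)=G$, it follows that
\begin{equation}\label{two}
\frac1K=(u-G)(1-D_1),\qquad 1-H=(1-D_1)+(u-G)D_2.
\end{equation}
Consequently,
\begin{equation}\label{factor}
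K(1-H)=\frac1{u-G}+\frac{D_2}{1-D_1}.
\end{equation}

On the diagonal $K>0$, so $u>G$ there by \eqref{diag}, and $D_1<1$ there by \eqref{two}. Thus the second term in \eqref{factor} is a positive kernel. For the first term, note that
$$
|G(\xi,\xi')|\le\tfrac12\big(G(\xi,\xi)+G(\xi',\xi')\big)<\tfrac12\big(u(\xi,\xi)+u(\xi',\xi')\big)=\Re u(\xi,\xi').
$$
Hence $(u-G)^{-1}=\int_0^\infty e^{-su}e^{sG}ds$, which is positive as well.
\end{proof}

\section{Pointwise multipliers on $DA$ and on $\Dt$}\label{sec-mult}

We first identify the two multiplier norms, and then compare them with the supremum norm.

\begin{proof}[Proof of Theorem \ref{thm-mult}]
Suppose that $\|\Phi\|_{\cM(\Dt)}\le1$. Then
$$
\big(\Id-\Phi(m(\xi))\Phi(m(\xi'))^*\big)\,k(m(\xi),m(\xi'))
$$
is a positive kernel on $\cU$. Multiplying by the kernel of Lemma \ref{lem-factor} and using \eqref{pick}, we get $\|\Phi\circ m\|_{\cM(DA)}\le1$.

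For the converse, let $\delta>0$ and $g_\delta(\xi)=\delta^{-1/2}\int_0^\delta e^{is\z_{d+1}}ds$. Let $f$ be a vector-valued holomorphic function on $\Ot$. For fixed $\z_{d+1}$, the coefficient of $\z^\alpha$ in the Taylor expansion of $g_\delta\cdot(f\circ m)$ at $\z=0$ is
$$
f_\alpha\,\delta^{-1/2}\int_{\bt\cdot\alpha}^{\bt\cdot\alpha+\delta}e^{is\z_{d+1}}ds.
$$
By \eqref{PW} and the uniqueness of the Laplace transform, whenever $g_\delta\cdot(f\circ m)$ has entries in $DA$ we have
$$
\|g_\delta\cdot(f\circ m)\|_{DA}^2=\sum_\alpha|f_\alpha|^2w_\delta(\alpha),\qquad
w_\delta(\alpha)=\frac{2^{|\alpha|}\alpha!}{\delta}\int_0^\delta\frac{ds}{(\bt\cdot\alpha+s)^{|\alpha|}}.
$$
This is the case when $f$ is a polynomial. Note that $w_\delta(\alpha)$ increases to $1/a_\alpha$ as $\delta\searrow0$.

Now suppose that $\|\Phi\circ m\|_{\cM(DA)}\le1$, and let $f$ be a vector-valued polynomial. Applying this multiplier to $g_\delta\cdot(f\circ m)$ gives
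$$
\sum_\alpha|(\Phi f)_\alpha|^2w_\delta(\alpha)\le\sum_\alpha|f_\alpha|^2w_\delta(\alpha).
$$
By monotone convergence, $\|\Phi f\|_{\Dt}\le\|f\|_{\Dt}$. Polynomials are dense in $\Dt$, so $\|\Phi\|_{\cM(\Dt)}\le1$.
\end{proof}

As an example, let $\gamma\ne0$ and choose all the $t_j$ equal to $t/|\gamma|$. Then $m^\gamma=m_{\gamma,t}$, so $\|m_{\gamma,t}\|_{\cM(DA)}\ge\|z^\gamma\|_{\Dt}$. Together with \eqref{row}, this gives the exact norm of the shifts estimated in \cite[Section 4]{ACMPS}:
\begin{equation}\label{monomial}
\|m_{\gamma,t}\|_{\cM(DA)}^2=\gamma!\,(2/t)^{|\gamma|}.
\end{equation}

Set $\kappa=(2d-1)/4$. We show next that $\Dt$ is a Hardy--Sobolev space of order $\kappa$.

\begin{lemma}\label{lem-sigma}
There is a probability measure $\sigma$ on $\ov{\Ot}$ such that, for all polynomials $f$,
$$
\|f\|^2_{L^2(\sigma)}\asymp\sum_\alpha(1+|\alpha|)^{-2\kappa}\frac{|f_\alpha|^2}{a_\alpha}.
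$$
\end{lemma}

\begin{proof}
Let $\nu$ be normalized surface measure on the simplex $\Sigma=\{y\in[0,\infty)^d:\bt\cdot y=1\}$; for $d=1$ it is a point mass. Let $\sigma$ be the distribution of the point $z$ with coordinates
$$
z_j=\sqrt{2y_j}\,e^{-t_j(y_1+\dots+y_d)/2}e^{i\vartheta_j},
$$
where $y$ has law $\nu$ and the angles $\vartheta_j$ are uniform, all independent. This point is the value of $m$ at the boundary point $\z_j=\sqrt{2y_j}e^{i\vartheta_j}$, $\z_{d+1}=\frac i4|\z|^2$, so it lies in $\ov{\Ot}$.

The monomials are orthogonal and nonzero in $L^2(\sigma)$. It therefore suffices to prove that $a_\alpha\|z^\alpha\|^2_{L^2(\sigma)}\asymp|\alpha|^{1/2-d}$ for large $|\alpha|$. With $s=\bt\cdot\alpha\asymp|\alpha|$ we have
\begin{equation}\label{density}
a_\alpha\|z^\alpha\|^2_{L^2(\sigma)}=\int_\Sigma\prod_{j=1}^d\frac{(sy_j)^{\alpha_j}e^{-sy_j}}{\alpha_j!}\,d\nu(y)=c_{\bt}\,s^{1-d}\rho_\alpha(s).
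\end{equation}
Here $c_\bt>0$ does not depend on $\alpha$, and $\rho_\alpha$ is the density of $\sum t_jY_j$, where the $Y_j$ are independent with densities $y^{\alpha_j}e^{-y}/\alpha_j!$ on $(0,\infty)$.

We estimate $\rho_\alpha(s)$ as in the local central limit theorem. Let $n=|\alpha|+d\ge2$ and $\eta^2=\sum t_j^2(\alpha_j+1)\asymp n$. By Fourier inversion,
$$
\eta\,\rho_\alpha(s)=\frac1{2\pi}\int_\bbR e^{-is\lambda/\eta}\prod_j\Big(1-\frac{it_j\lambda}{\eta}\Big)^{-\alpha_j-1}d\lambda.
$$
For fixed $\lambda$ and large $n$, the integrand equals $\exp\big(i\lambda\eta^{-1}\sum t_j-\lambda^2/2+O(n|\lambda|^3\eta^{-3})\big)$, which tends to $e^{-\lambda^2/2}$. Its modulus is at most
$$
(1+c_0\lambda^2/n)^{-n/2}\le(1+c_0\lambda^2/2)^{-1},\qquad c_0=(\min t_j/\max t_j)^2.
$$
By dominated convergence, $\eta\,\rho_\alpha(s)\to(2\pi)^{-1/2}$ as $|\alpha|\to\infty$. The claim now follows from \eqref{density}.
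\end{proof}

\begin{lemma}\label{lem-upper}
If $N\ge1$ and $\deg p\le N$, then $\|p\|_{\cM(\Dt)}\lesssim N^\kappa\sup_{\Ot}|p|$.
\end{lemma}

\begin{proof}
Assume that $\sup_{\Ot}|p|=1$. Write a polynomial $f$ as $\sum_{l\ge0}f^{(l)}$, where $f^{(l)}$ contains the terms with degree in $[lN,(l+1)N)$. The terms of $pf^{(l)}$ have degree in $[lN,(l+2)N)$. Two applications of Lemma \ref{lem-sigma} give
$$
\|pf^{(l)}\|_{\Dt}\lesssim\big((l+2)N\big)^\kappa\|f^{(l)}\|_{L^2(\sigma)}\lesssim\Big(\frac{(l+2)N}{1+lN}\Big)^\kappa\|f^{(l)}\|_{\Dt}\le(3N)^\kappa\|f^{(l)}\|_{\Dt}.
$$
The functions $pf^{(l)}$ with $l$ of a given parity are mutually orthogonal. Hence
$$
\|pf\|_{\Dt}^2\le2\sum_l\|pf^{(l)}\|_{\Dt}^2\lesssim N^{2\kappa}\|f\|_{\Dt}^2.\qedhere
$$
\end{proof}

For the opposite estimate we need an analogue on $\Ot$ of the Ryll--Wojtaszczyk polynomials \cite{RW}. Following an idea used by Bourgain on the ball \cite{Bourgain}, we build them from the Rudin--Shapiro signs $\varepsilon_n=\pm1$. By \cite{Rudin}, these satisfy
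\begin{equation}\label{RS}
\Big|\sum_{n=0}^{L-1}\varepsilon_ne^{in\vartheta}\Big|\le5\sqrt L,\qquad L\ge1,\ \vartheta\in\bbR.
\end{equation}

\begin{lemma}\label{lem-lower}
For every $N\ge4d$ there is a homogeneous polynomial $p\ne0$ of degree $N$ such that $\|p\|_{\Dt}\gtrsim N^\kappa\sup_{\Ot}|p|$.
\end{lemma}

\begin{proof}
For $\theta\in(0,\infty)^d$ let
$$
h(\theta)=\frac12\sum_j\theta_j\log\frac{2\theta_j}{e\,\bt\cdot\theta}.
$$
This function is homogeneous of degree one. If $z=m(\xi)$, then $|z_j|\le|\z_j|e^{-t_j|\z|^2/4}$. Maximizing in each $|\z_j|$, we get
\begin{equation}\label{h}
\prod_j|z_j|^{\theta_j}\le\prod_j|\z_j|^{\theta_j}e^{-(\bt\cdot\theta)|\z_j|^2/4}\le e^{h(\theta)},\qquad z\in\Ot.
\end{equation}
If all $\alpha_j\ge1$, Stirling's inequality gives
\begin{equation}\label{stirling}
\|e^{-h(\alpha)}z^\alpha\|_{\Dt}^2=\prod_j\frac{\alpha_j!\,e^{\alpha_j}}{\alpha_j^{\alpha_j}}\ge\prod_j\sqrt{2\pi\alpha_j}.
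\end{equation}
For $d=1$ the polynomial $p=z^N$ therefore works.

Let $d\ge2$. Put $\ell=d-1$, $\Lambda=[\frac1{2d},\frac1d]^\ell$, and $\theta(y)=(y,1-\sum y_j)$ for $y\in\bbR^\ell$. Let $L=\lceil\sqrt N\rceil$, $n_0=\lceil N/(2d)\rceil$ and $\varepsilon'_n=\varepsilon_{(n-n_0)\bmod L}$. Define
$$
p(z)=\sum_{\beta\in N\Lambda\cap\bbZ^\ell}\varepsilon'_{\beta_1}\cdots\varepsilon'_{\beta_\ell}\,e^{-h(\alpha(\beta))}z^{\alpha(\beta)},\qquad\alpha(\beta)=(\beta,N-|\beta|).
$$
There are at least $(N/(4d))^\ell$ terms, and all entries of $\alpha(\beta)$ are at least $N/(2d)$. By \eqref{stirling}, $\|p\|_{\Dt}\gtrsim N^{\ell/2+d/4}$. Since $\ell/4+d/4=\kappa$, it is enough to prove that
\begin{equation}\label{supbound}
|p(z)|\lesssim N^{\ell/4},\qquad z\in\Ot.
\end{equation}

By continuity we may assume that $z_j=|z_j|e^{i\vartheta_j}\ne0$ for all $j$. Set
$$
I(y)=h(\theta(y))-\sum_{j=1}^d\theta_j(y)\log|z_j|,\qquad J(\beta)=NI(\beta/N),\qquad c_\beta=\prod_{j=1}^\ell\varepsilon'_{\beta_j}e^{i\beta_j(\vartheta_j-\vartheta_d)}.
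$$
Then $|p(z)|=|\sum_\beta c_\beta e^{-J(\beta)}|$. Fix $\delta=\delta(d)>0$ such that $\theta(y)$ has positive entries on the closed $\delta$-neighbourhood of $\Lambda$. On that set $I\ge0$ by \eqref{h}, and the derivatives of $I$ of order at least two do not depend on $z$.

Up to an affine function of $y$, $I$ equals $\frac12\sum\theta_j\log\theta_j-\frac12\log(\bt\cdot\theta)$. Its Hessian is therefore at least $\frac12\Id$. If $y_*$ minimizes $I$ on the convex set $\Lambda$, it follows that
\begin{equation}\label{gauss}
J(\beta)\ge\frac{\|\beta-Ny_*\|_2^2}{4N},\qquad\beta\in N\Lambda.
\end{equation}

Next let $y\in\Lambda$ and $r=\delta/\sqrt N$. Move from $y$ by a distance $r$ in the direction of $-\nabla I(y)$. Since $I\ge0$, Taylor's formula gives $r\|\nabla I(y)\|_2\le I(y)+O(r^2)$. This means that $\|\nabla J\|_2\lesssim N^{-1/2}(1+J)$ on $N\Lambda$. The derivatives of $J$ of order $n$, $2\le n\le\ell$, are $O(N^{1-n})$, and hence $O(N^{-n/2})$. For $S\subseteq\{1,\dots,\ell\}$ and $\partial_S=\prod_{j\in S}\partial_j$ we conclude that, on $N\Lambda$,
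\begin{equation}\label{deriv}
|\partial_Se^{-J}|\lesssim N^{-|S|/2}(1+J)^{|S|}e^{-J}\lesssim L^{-|S|}e^{-J/2}.
\end{equation}

Split $N\Lambda\cap\bbZ^\ell$ according to the cells $\prod_j[n_0+l_jL,\,n_0+(l_j+1)L)$, $l_j\in\bbN_0$. Let the box $R$ be the convex hull of one of the pieces. A rectangular partial sum of the $c_\beta$ in $R$ that starts at the lower corner factors into $\ell$ sums as in \eqref{RS}, so it is at most $(5\sqrt L)^\ell$ in modulus. Summing by parts in each variable and using \eqref{deriv} and \eqref{gauss}, we obtain
$$
\Big|\sum_{\beta\in R\cap\bbZ^\ell}c_\beta e^{-J(\beta)}\Big|
\le(5\sqrt L)^\ell\sum_SL^{|S|}\sup_R|\partial_Se^{-J}|
\lesssim N^{\ell/4}\exp\Big(-\frac{\dist(Ny_*,R)^2}{8N}\Big).
$$
The boxes lie in distinct cells of a grid of mesh $L\ge\sqrt N$, so the exponentials have a bounded sum. This proves \eqref{supbound}.
\end{proof}

\section{The von Neumann type inequality}\label{sec-vn}

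We need two more lemmas. The first translates Definition \ref{def} into conditions on the Cayley transform.

\begin{lemma}\label{lem-cayley}
Suppose that $A$ satisfies condition {\rm(i)} of Definition \ref{def}, and define $T$ by \eqref{cayley}. Then condition {\rm(ii)} holds if and only if the $T_j$ commute, and condition {\rm(iii)} holds if and only if $T$ satisfies \eqref{column}.

Moreover, $A\mapsto T$ is a bijection from the generalized Siegel--dissipative vectors onto the commuting tuples that satisfy \eqref{column} and $\ker(\Id-T_{d+1})=\{0\}$.
\end{lemma}

\begin{proof}
Write $B=A_{d+1}$. Let $v\in\Dom(B)$ and $f=(\Id-iB)v$, so that $f$ ranges over $\cH$. Then $T_jf=A_jv$ for $j\le d$, and $T_{d+1}f=-(\Id+iB)v$. Hence
\begin{equation}\label{defect}
\|f\|^2-\sum_{j=1}^{d+1}\|T_jf\|^2=4\Im\langle Bv,v\rangle-\sum_{j=1}^d\|A_jv\|^2.
\end{equation}
This proves the assertion about (iii).

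Note that $\Dom(B^2)=\ran Q^2$. If (ii) holds and $j,l\le d$, then
$$
(\Id-iB)A_jQ^2=A_j(\Id-iB)Q^2=T_j,
$$
that is, $T_jQ=QT_j$. Thus $T_j$ commutes with $T_{d+1}$. Also, $T_jT_l=A_jT_lQ=A_jA_lQ^2$ is symmetric in $j$ and $l$.

Conversely, suppose that the $T_j$ commute. Since $Q=\frac12(\Id-T_{d+1})$ and $BQ=i(\Id-Q)$, the operators $Z_j=A_jQ$, $1\le j\le d+1$, commute with each other and with $Q$. Therefore $A_jQ^2f=QZ_jf\in\Dom(B)$ and $A_lA_jQ^2f=Z_lZ_jf$, which gives (ii).

The operator $\Id-T_{d+1}=2Q$ is injective, and $T$ clearly determines $A$. Now let $T$ be any tuple as in the last assertion and put $Q=\frac12(\Id-T_{d+1})$. Since $T_{d+1}$ is a contraction, $\ker Q^*=\ker Q=\{0\}$, so $Q$ has dense range. On $\ran Q$ define $B$ by $\Id-iB=Q^{-1}$, and let $A_j=T_jQ^{-1}$ for $j\le d$. Identity \eqref{defect} holds again and shows that $\Im\langle Bv,v\rangle\ge0$. The Lumer--Phillips theorem gives (i), and the first part of the lemma gives (ii) and (iii).
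\end{proof}

\begin{lemma}\label{lem-finite}
For every matrix $\Phi$ of multipliers of $DA$, the supremum of $\|\Phi(A)\|$ over the Siegel--dissipative vectors on finite-dimensional spaces for which $\Phi(A)$ is defined is at least $\|\Phi^\top\|_{\cM(DA)}$.
\end{lemma}

\begin{proof}
This is the usual construction from Pick interpolation \cite{AM}. Let $\xi_1,\dots,\xi_n\in\cU$ be distinct. The matrix $[K(\xi_l,\xi_{l'})]$ is positive definite, so there is an $n$-dimensional Hilbert space with a basis $v_1,\dots,v_n$ such that $\langle v_l,v_{l'}\rangle=K(\xi_l,\xi_{l'})$. Let $A_j$ multiply $v_l$ by the $j$-th coordinate of $\xi_l$. These operators commute, and for $v=\sum c_lv_l$ we have
$$
2\Im\langle A_{d+1}v,v\rangle-\frac12\sum_{j=1}^d\|A_jv\|^2=\sum_{l,l'}c_l\ov{c_{l'}}\,\frac{\langle v_l,v_{l'}\rangle}{K(\xi_l,\xi_{l'})}=\Big|\sum_lc_l\Big|^2\ge0.
$$
So $A$ is Siegel--dissipative.

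The vector $v_l$ is a joint eigenvector of $T$ with eigenvalue $\cC^{-1}(\xi_l)$, whence $\phi(A)v_l=\phi(\xi_l)v_l$ for every multiplier $\phi$. For column vectors $c_l$ and $v=\sum v_l\otimes c_l$ we get
$$
\|v\|^2-\|\Phi(A)v\|^2=\sum_{l,l'}K(\xi_l,\xi_{l'})\,c_l^\top\Big(\Id-\Phi^\top(\xi_l)\big(\Phi^\top(\xi_{l'})\big)^*\Big)\ov{c_{l'}}.
$$
If $\|\Phi(A)\|\le1$ for every choice of points, \eqref{pick} gives $\|\Phi^\top\|_{\cM(DA)}\le1$. The lemma follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-cayley}, Theorem \ref{thm-model} applies to $T$. Let $E$ be the joint spectral measure of $U$, which is carried by the unit sphere, and let $V_2$ be the component of $V$ in $\cK$. Then
$$
E(\{e_{d+1}\})V_2(\Id-T_{d+1})=E(\{e_{d+1}\})(\Id-U_{d+1})V_2=0.
$$
The operator $\Id-T_{d+1}=2Q$ has dense range, so $E(\{e_{d+1}\})V_2=0$. After discarding a summand of $\cK$, we may assume that $E(\{e_{d+1}\})=0$.

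Let $\phi\in\cM(DA)$ and $\psi=\phi\circ\cC$. Summing the homogeneous expansion of $\psi_{(r)}$ gives
\begin{equation}\label{lift}
V\psi(rT)=\Big(\big(S^*_{\widetilde\psi_{(r)}}\otimes\Id\big)\oplus\int\psi_{(r)}\,dE\Big)V,\qquad0<r<1.
\end{equation}
Apply this to the entries of a matrix $\Psi=\Phi\circ\cC$. The first summand becomes, up to multiplicity, the adjoint of multiplication by $\widetilde\Psi_{(r)}^\top$. The second has norm at most $\sup\|\Psi(\omega)\|=\sup\|\Psi(\omega)^\top\|$. Hence $\|\Psi(rT)\|\le\|\Phi^\top\|_{\cM(DA)}$ for all $r$. The norm is lower semicontinuous for the weak operator topology, so \eqref{main} holds whenever $\Phi(A)$ exists.

We prove (i). The operators $S^*_{\widetilde\psi_{(r)}}$ are uniformly bounded and converge to $S^*_{\widetilde\psi}$ on each kernel function, so they converge strongly. If $\phi\in\cM_c$, then $\psi_{(r)}$ converges boundedly at every point of the sphere other than $e_{d+1}$. Since $E(\{e_{d+1}\})=0$, the integrals in \eqref{lift} converge strongly too. As $V$ is an isometry, $\psi(rT)$ converges strongly. Each map $\psi\mapsto\psi(rT)$ is a unital homomorphism, and products are strongly continuous on bounded sets. Thus $\phi\mapsto\phi(A)$ is a unital homomorphism on $\cM_c$.

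We have $m_{0,t}\circ\cC(\omega)=\exp\big(t(\omega_{d+1}+1)/(\omega_{d+1}-1)\big)$, so $m_{0,t}(A)=e^{itA_{d+1}}$ by \eqref{cogenerator}. Let $q(\xi)=(1-i\z_{d+1})^{-1}$. Then $q\circ\cC=\frac12(1-\omega_{d+1})$ and $(\z_jq)\circ\cC=\omega_j$ for $j\le d$. So $q$ and $\z_jq$ belong to $\cM_c$, with $q(A)=Q$ and $(\z_jq)(A)=A_jQ$. The identity $m_{e_j,t}\,q=m_{0,t}\cdot(\z_jq)$ yields
$$
m_{e_j,t}(A)\,Q=e^{itA_{d+1}}A_jQ.
$$
Since $\ran Q=\Dom(A_{d+1})$, part (i) is proved.

We prove (ii). If \eqref{siegel} is strict for all $v\ne0$, then \eqref{defect} shows that $A$ has no boundary part. Assume that $A$ has no boundary part, and let $\Pi$ be the homomorphism of Theorem \ref{thm-CD}. The functions $\widetilde\psi_{(r)}$ converge weak-$*$ to $\widetilde\psi$, so $\psi(rT)=\Pi(\widetilde\psi_{(r)})^*$ converges weakly to $\Pi(\widetilde\psi)^*$. Thus $\phi(A)=\Pi(\widetilde\psi)^*$ exists for every multiplier. It is linear and multiplicative in $\phi$, because the multiplier algebra is commutative.

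It remains to prove sharpness. The statement on finite-dimensional spaces follows from Lemma \ref{lem-finite} and \eqref{main}. Next take $T_j=S^*_{\omega_j}$ on $DA(\bbB^{d+1})$. This commuting tuple satisfies \eqref{column}. The contraction $S_{\omega_{d+1}}$ has no nonzero fixed vector, so neither has $T_{d+1}$. By Lemma \ref{lem-cayley}, $T$ is the Cayley transform of a generalized Siegel--dissipative vector $A$. For this vector $\phi(A)=S^*_{\widetilde\psi}$ for all multipliers, and so equality holds in \eqref{main}. In particular, $\|m_{e_j,t}(A)\|=\sqrt{2/t}$ by \eqref{monomial}. Letting $t\searrow0$, we see that $A_1,\dots,A_d$ are unbounded. By \eqref{siegel}, so is $A_{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-explicit}]
By Theorem \ref{thm-main}(i) we have $M_j=m_j(A)$, and hence $p(M_1,\dots,M_d)=(p\circ m)(A)$. The three relations in \eqref{explicit} are then \eqref{main}, Theorem \ref{thm-mult} and Lemma \ref{lem-upper}.

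For the lower bound with $N<4d$ take $p=1$. For $N\ge4d$ take $p$ from Lemma \ref{lem-lower}. By Lemma \ref{lem-finite} and Theorem \ref{thm-mult}, some vector on a finite-dimensional space satisfies
$$
\|p(M_1,\dots,M_d)\|\ge\tfrac12\|p\|_{\cM(\Dt)}\ge\tfrac12\|p\|_{\Dt}\gtrsim N^\kappa\sup_{\Ot}|p|.
$$
Here we used that $\|1\|_{\Dt}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
Theorem \ref{thm-main} shows that (a) implies (b). To pass from (b) to (c), use the column with entries $m_{0,t}$ and $\sqrt{t/2}\,m_{e_j,t}$, $1\le j\le d$. Its transpose has norm at most $1$ by \eqref{row}.

Assume (c), and put $P_t=\pi(m_{0,t})$ and $L_j(t)=\pi(m_{e_j,t})$. The $P_t$ form a $C_0$ semigroup of contractions. Call its generator $iA_{d+1}$, and let $Q=(\Id-iA_{d+1})^{-1}=\int_0^\infty e^{-t}P_t\,dt$. We have $\|L_j(t)\|\le\sqrt{2/t}$ and $L_j(t+s)=P_sL_j(t)$. So $L_j$ is strongly continuous on $(0,\infty)$, and the strong integrals
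$$
T_j=\int_0^\infty e^{-t}L_j(t)\,dt,\qquad1\le j\le d,
$$
define bounded operators. They commute with each other and with $Q$, since $\cP$ is commutative. Define $A_j=T_jQ^{-1}$ on $\Dom(A_{d+1})$. By Lemma \ref{lem-cayley}, $A$ satisfies conditions (i) and (ii) of Definition \ref{def}.

From $P_sL_j(t)=L_j(s)P_t$ we get $P_sT_j=L_j(s)Q$, that is,
\begin{equation}\label{L}
L_j(s)v=P_sA_jv,\qquad v\in\Dom(A_{d+1}).
\end{equation}
For such $v$, condition (c) reads
$$
\frac12\sum_{j=1}^d\|P_tA_jv\|^2\le\frac{\|v\|^2-\|P_tv\|^2}{t}.
$$
As $t\searrow0$ the right-hand side tends to $2\Im\langle A_{d+1}v,v\rangle$, and we obtain \eqref{siegel}. Thus $A$ is a generalized Siegel--dissipative vector.

By \eqref{L} and Theorem \ref{thm-main}(i), the homomorphisms $\pi$ and $\phi\mapsto\phi(A)$ agree on the generators of $\cP$, which proves (a). Any vector as in (a) has $iA_{d+1}$ equal to the generator of $P_t$ and satisfies \eqref{L}. Hence $A_jv=\lim_{s\searrow0}L_j(s)v$, and $A$ is unique.
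\end{proof}

We close with a converse for fixed $\bt$. It shows that the matrix form of Theorem \ref{thm-old} is equivalent to a single quadratic inequality. Once Theorems \ref{thm-kernel} and \ref{thm-mult} are available, this is an instance of the known model theory for kernels \cite{Drury,AEM,Popescu}. We include the short argument.

\begin{corollary}
For commuting bounded operators $X=(X_1,\dots,X_d)$ on $\cH$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\|P(X)\|\le\|P^\top\circ m\|_{\cM(DA)}$ for every matrix $P$ of polynomials;
\item[(b)] $\sum_{\alpha\ne0}b_\alpha\|X^\alpha v\|^2\le\|v\|^2$ for all $v\in\cH$.
\end{enumerate}
In particular, {\rm(b)} holds for the operators $M_1,\dots,M_d$ of Theorem \ref{thm-explicit}.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-mult}, the right-hand side in (a) is $\|P^\top\|_{\cM(\Dt)}$. By Theorem \ref{thm-kernel}(i) and \eqref{pick}, every finite row $(\sqrt{b_\alpha}\,z^\alpha)_\alpha$ is a contractive multiplier of $\Dt$. So (a) implies (b).

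Assume (b). It suffices to prove (a) for $rX$ with $r<1$. We may thus suppose that the map $\Gamma(Y)=\sum b_\alpha(X^\alpha)^*YX^\alpha$, defined for $Y\ge0$, satisfies $\Gamma(\Id)\le r^2\Id$. Let $\Delta=(\Id-\Gamma(\Id))^{1/2}$. The series $\sum_{n\ge0}\Gamma^n(\Delta^2)$ telescopes to $\Id$. By Theorem \ref{thm-kernel}(i), this says that
$$
\sum_\alpha a_\alpha\|\Delta X^\alpha v\|^2=\|v\|^2,\qquad v\in\cH.
$$
Hence $Wv=\sum_\alpha a_\alpha z^\alpha\otimes\Delta X^\alpha v$ is an isometry of $\cH$ into $\Dt\otimes\cH$. On $\Dt$ the operator $S_{z_j}^*$ maps $a_\alpha z^\alpha$ to $a_{\alpha-e_j}z^{\alpha-e_j}$ if $\alpha_j\ge1$, and to $0$ otherwise. Thus $WX_j=(S_{z_j}^*\otimes\Id)W$, and
$$
\|P(X)\|\le\|P(S_{z_1}^*,\dots,S_{z_d}^*)\|=\|P^\top\|_{\cM(\Dt)}.\qedhere
$$
\end{proof}

\end{document}
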